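\documentstyle[prd,preprint,eqsecnum,aps]{revtex}
\begin{document}
\draft

\title{Localized Webs of Non-Threshold (F, Dp) Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supergravity solution for an (F, Dp) bound state describes parallel branes with a single ratio of charges. We consider finitely many such bound states with arbitrary charges $(m_i,n_i)$, placed at the angles that preserve one quarter of the supersymmetry and allowed to form junctions. For $1\le p\le 5$ we determine exactly when the non-linear equation governing these configurations has a localized, asymptotically flat solution. For $p=5$ every web has one. For $p\le4$ there is one if and only if no two non-parallel branes meet. The solutions are smooth away from the branes, are unique under natural boundary conditions, and reduce to the known bound states far along each leg. No expansion in the charges is used. In particular, the three-string junction of type IIB theory has no localized solution in this supersymmetric class, contrary to what has been inferred from multipole expansions.
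\end{abstract}
\newpage

\section{Introduction}

Much of what is known about branes at strong coupling comes from comparing two descriptions of a BPS state, one on the worldvolume and one in the bulk. The (F, Dp) bound states are a case where both are available. Lu and Roy \cite{lur} obtained their spacetime fields for $2\le p\le7$ by T-dualizing Schwarz's $(m,n)$-string \cite{sch}, and matched the charges and tensions to those of a Dp-brane with constant electric flux. Several cases had appeared before \cite{early}. These solutions are built from one harmonic function. They can be superposed, but only when all the branes are parallel and have the same ratio $m/n$.

The worldvolume description allows much more. Bound states with different charges preserve eight common supercharges if each is tilted by an angle fixed by its charge, and they can then join into webs \cite{sen}. The corresponding bulk fields are governed by a non-linear equation of Monge-Amp\`ere type \cite{fs,gkmt,lunin}, and whether it has localized solutions has been in dispute. For the closely related intersections along holomorphic curves, Gomberoff, Kastor, Marolf and Traschen \cite{gkmt} found that second order perturbation theory diverges when the number $d$ of overall transverse dimensions is at least four. Following \cite{mp}, they suggested that localized solutions then fail to exist. Lunin \cite{lunin} attributed the divergence to the expansion in the charges, and argued from a multipole expansion that every allowed web has a unique solution.

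Exact solutions have since been found in scaling limits. The $AdS_6$ geometries of five-brane webs are known \cite{dgu}, while the analogous $AdS_2\times S^6$ problem for string junctions was left unsettled in \cite{cdku}. Recent work \cite{bena} derives many such limits from equations of this type, but refers to perturbation theory for the existence of the full solutions. The closest rigorous result known to us is Li's Taub-NUT type Calabi-Yau metric \cite{li}, which solves our equation for $d=2$ and one three-pronged vertex.

In this paper we settle the question for all (F, Dp) webs with $1\le p\le5$, for which $d=8-p\ge3$. The answer lies between the two proposals. Non-parallel branes that do not meet always have a solution, however small their separation. Junctions have a solution for $p=5$ and none for $p\le4$. The reason is that the non-linear term in the equation is the Jacobian of a gradient map. Its integral over each plane parallel to the web is the area of an explicit polygon, and this area is locally integrable in the transverse space exactly in the cases just listed.

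The paper is arranged as follows. Section II sets up the equation and states the two theorems. Section III proves a local estimate, which is used in section IV to construct the solutions. Section V gives their asymptotics, tensions and uniqueness. Section VI rules out junctions for $p\le4$, and section VII concludes.

\section{T-Duality and the Web Equation}

We split the nine spatial coordinates into $x\in R^2$, $\sigma\in R^{p-1}$ and $y\in R^d$, and write $z=(x,y)$. Indices $a,b$ refer to $x$ and $\mu$ to $y$. Subscripts on $K$, $S$ and $\Psi$ denote derivatives, $\partial_x^2$ is the Hessian in $x$, and $\Delta=\Delta_x+\Delta_y$. Given a function $K(z)$, put
\begin{equation}
h=\partial_x^2K,\qquad W=\det h ,
\end{equation}
and let $h^{ab}$ be the inverse of $h$.

We start from the string web ansatz, Eq.\ (3.4) of \cite{lunin}, smear it along $\sigma$ and T-dualize as in \cite{lur}. With asymptotic string coupling $g$, the string frame fields are
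\begin{eqnarray}
ds^2&=&h_{11}^{1/2}\left[W^{-1}(-dt^2+h_{ab}dx^adx^b)+dy\cdot dy\right]+h_{11}^{-1/2}d\sigma\cdot d\sigma,\nonumber\\
e^{2\phi}&=&g^2h_{11}^{(5-p)/2}W^{-1},\qquad B=W^{-1}h_{1a}\,dt\wedge dx^a,\nonumber\\
C_{p-1}&=&-\frac{h_{12}}{g\,h_{11}}\,d^{p-1}\sigma,\qquad
C_{p+1}=\frac{h_{2a}}{g\,W}\,dt\wedge dx^a\wedge d^{p-1}\sigma .
\label{fields}
\end{eqnarray}
The RR signs depend on conventions, and the field strengths are completed by their duals as usual. We take the following local result from \cite{gkmt,lunin}. Wherever $h>0$ and $\Delta_yh_{ab}+\partial_a\partial_bW=0$, these fields solve the type II equations and preserve eight supercharges.\footnote{For $p\ge2$ this is the reduction of Eqs.\ (3.1)--(3.5) of \cite{gkmt}, which allow any dependence on $y$, to K\"ahler potentials depending on the real parts of the coordinates. For $p=1$ the ansatz is derived in \cite{lunin} with rotational symmetry in $y$ and then stated in general. The supersymmetry variations are linear in first derivatives of the fields and are $SO(7)$ covariant, so they do not require that symmetry.}

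{\bf Sources}: A web is a finite graph $\Sigma_i$ with straight edges, some of them infinite, in a plane $y=y_i$. We allow finitely many webs, in distinct planes. An edge of charge $(m,n)$ is an (F, Dp) bound state extended along the edge and along $\sigma$. Its unit tangent $\tau$ and its strength $q$ are fixed by
\begin{equation}
q\,\tau=\lambda\,(gm,\,n),\qquad \lambda=g\,(2\pi\sqrt{\alpha'})^{7-p}.
\label{charge}
\end{equation}
A vertex is a point where non-parallel edges meet or cross, and the charges are conserved there.

Let $\nu$ be the unit normal of an edge. Charge conservation says that the vectors $q\nu$ sum to zero around each vertex. Hence there is a convex piecewise linear function $f_i(x)$ whose gradient jumps by $q\nu$ across each edge, so that $\partial_x^2f_i=\sum q\,\nu\otimes\nu\,\delta_{\rm edge}$. The field equation with sources is
\begin{equation}
\Delta_yh_{ab}+\partial_a\partial_bW=-\sum_i\partial_a\partial_bf_i(x)\,\delta^d(y-y_i).
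\label{eom}
\end{equation}
Let $P_i$ be the convex hull of the slopes of $f_i$. By adding a linear function to $f_i$ we arrange that $0\in P_i$. The slopes around a vertex span a polygon of positive area. If $\Sigma_i$ has no vertex, it consists of parallel lines and $P_i$ is a segment.

{\bf The linear potential}: Let $G(y)\propto|y|^{2-d}$ and $\Gamma(z)\propto|z|^{-d}$ be the Green functions of $-\Delta_y$ and $-\Delta$. Then $\int\Gamma\,d^2x=G$. Write $G_i=G(y-y_i)$, and define $w$ up to a constant by the convergent integral
\begin{equation}
\nabla w(z)=\sum_i\int\nabla\Gamma(x-x',y-y_i)\,f_i(x')\,d^2x' .
\end{equation}
Then $-\Delta w=\sum_if_i\,\delta^d(y-y_i)$, and $w$ is convex in $x$. We look for solutions of the form
\begin{equation}
K=\frac{|x|^2}{2}-\frac{|y|^2}{2d}+u,\qquad u=w+v .
\end{equation}
Since $\Delta_yK+W=\Delta u+\det\partial_x^2u$, Eq.\ (\ref{eom}) follows from
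\begin{equation}
\Delta v+N=0,\qquad N\equiv\det\partial_x^2(w+v).
\label{master}
\end{equation}

{\bf The single bound state}: For one straight brane, $\partial_x^2w$ has rank one and $v=0$ is a solution. With $r$ the distance from the brane and $\Omega_k$ the volume of the unit $k$-sphere,
\begin{equation}
h={\bf 1}+(H-1)\,\nu\otimes\nu,\qquad H=1+\frac{q}{(7-p)\,\Omega_{8-p}\,r^{7-p}} .
\label{single}
\end{equation}
Thus $W=H$ and $h_{11}=(g^2m^2+n^2H)/(g^2m^2+n^2)$. These are the functions $H$ and $H'$ of \cite{lur}, and (\ref{fields}) gives the metric and dilaton in Eqs.\ (4.5) and (4.6) of that paper at zero axion.

To state the results, let $\Sigma\subset R^{d+2}$ be the union of the webs. Let $R(z)$ be the Euclidean distance to $\Sigma$, and let $\rho(y)=\min_i|y-y_i|$. Constants $C$ may depend on the webs and may change from line to line.

\medskip
{\bf Theorem 1}: {\it Let $1\le p\le5$. Suppose that $p=5$, or that no web has a vertex. Then (\ref{master}) has a solution $v$ with the following properties.

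(i) Away from $\Sigma$, $h$ is smooth and $h\ge{\bf 1}$. Both $h$ and $W$ are locally integrable on $R^{d+2}$, and (\ref{eom}) holds there in the sense of distributions.

(ii) $0\le v\le C\rho^{11/5-d}$, and $h(\cdot,y)/G_i\to\partial_x^2f_i$ as distributions in $x$ when $y\to y_i$.

(iii) $h={\bf 1}+\partial_x^2w+O(R^{-d-1})$ for $R\ge1$. Moreover $v$ and $\partial_x^2v$ tend to zero as $|z|\to\infty$ in each region $R\ge R_0>0$.

(iv) It is the only $C^2$ solution on $\rho>0$ such that $h>0$, $v\to0$ at infinity in each region $\rho\ge\rho_0>0$, and $\sup_x|v|=o(\rho^{2-d})$ as $\rho\to0$.}

\medskip
{\bf Theorem 2}: {\it Let $1\le p\le4$, and let the web in the plane $y_1=0$ have a vertex at $x_0$. Let $U$ be a disc about $x_0$ and let $r_0>0$. There is no $K$, smooth with $h>0$ on $U\times\{0<|y|<r_0\}$, which satisfies either of the following conditions.

(a) $h$ and $W$ are locally integrable on $U\times\{|y|<r_0\}$, and (\ref{eom}) holds there in the sense of distributions.

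(b) The source-free equation holds for $y\ne0$, and $h(\cdot,y)/G(y)\to\partial_x^2f_1$ as distributions on $U$ when $y\to0$.}

\medskip
Conditions (a) and (b) describe a localized brane in two ways, as a delta function source and as a boundary condition at the core. The solutions of Theorem 1 satisfy both. Theorem 2 assumes no symmetry in $y$ and no condition at infinity.

\section{An Interior Estimate}

The operator $\Delta_yK+\det\partial_x^2K$ is neither concave nor uniformly elliptic, so standard regularity theory does not apply to it directly. We use a partial Legendre transform, a device applied to related equations in \cite{leg}, and a test function of Bernstein-Pogorelov type. The linear estimates we need are in \cite{gt}. We write $B_r$ for a ball in $R^{d+2}$.

\medskip
{\bf Lemma 1}: {\it Let $K$ be smooth on $B_2$, with $h\ge{\bf 1}$ and $\Delta_yK+W=-S$. Then each derivative of $K$ is bounded on $B_{1/4}$ in terms of $\sup|K|$ and the $C^k$ norms of $S$.}

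\medskip
{\it Step 1: a concave equation.} The linearized operator is
\begin{equation}
L=\Delta_y+Wh^{ab}\partial_a\partial_b ,
\end{equation}
and $L\nabla K=-\nabla S$. Since $h\ge{\bf 1}$, the eigenvalues of its coefficient matrix lie in $[1,W]$. Define $\xi=\nabla_xK$ and $\Psi(\xi,y)=x\cdot\xi-K$. Then
\begin{equation}
\Psi_\xi=x,\qquad\Psi_{\xi\xi}=h^{-1},\qquad\Psi_{\xi\mu}=-h^{-1}\nabla_xK_\mu,\qquad
\Delta_y\Psi=W+S+E,
\end{equation}
where $E=\sum_\mu h^{ab}K_{a\mu}K_{b\mu}$. The equation becomes
\begin{equation}
F(\partial^2\Psi)\equiv\Delta_y\Psi-\sum_\mu\Psi_{\xi\mu}\cdot\Psi_{\xi\xi}^{-1}\Psi_{\xi\mu}-\frac1{\det\Psi_{\xi\xi}}=S(\Psi_\xi,y).
\label{leg}
\end{equation}
This is a matrix analogue of Donaldson's equation \cite{don}. The function $F$ is concave, because $b\cdot M^{-1}b$ and $1/\det M$ are convex in $(M,b)$ for $M>0$.

In the coordinates $(\xi,y)$, the chain rule shows that $L$ is the linearization of $F$ minus $S_a\,\partial/\partial\xi_a$. Differentiate (\ref{leg}) twice in $y^\mu$, sum over $\mu$, and use concavity. This gives
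\[
L(\Delta_y\Psi)\ge-C\Big(1+\sum_\mu|\Psi_{\xi\mu}|^2\Big)\ge-C(1+E).
\]
So $Q=\Delta_y\Psi+\sup|S|$ satisfies
\begin{equation}
W+E\le Q\le C(W+E),\qquad LQ\ge-CQ .
\end{equation}

{\it Step 2: second derivatives from first derivatives.} Take a ball $B_r(z_0)\subset B_1$, and choose $\Lambda\ge1$ so that $\gamma\equiv|\nabla_yK|^2\le\Lambda^2$ on it. Let $\|\cdot\|$ be the norm on gradients defined by the coefficients of $L$, and put $T=\sum_\mu\|\nabla K_\mu\|^2$. Then
\begin{equation}
L\gamma\ge2T-C\Lambda,\qquad\|\nabla\gamma\|^2\le4\gamma T,\qquad
T\ge\frac{(W+S)^2}{d}+WE\ge\frac{W(W+E)}{2d}-C .
\end{equation}
With $\eta=1-|z-z_0|^2/r^2$, consider the maximum point of
\[
\Phi=\log Q+2\log\eta+\frac{\gamma}{8\Lambda^2}.
\]
There $\nabla\Phi=0$, so $\|\nabla\log Q\|^2\le8\|\nabla\eta\|^2/\eta^2+T/(8\Lambda^2)$. It follows that
\[
0\ge L\Phi\ge\frac{T}{8\Lambda^2}-\frac{CW}{r^2\eta^2}.
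\]
Hence $\eta^2Q\le C\Lambda^2/r^2$ at that point. Comparing with the value of $\Phi$ at $z_0$, we get
\begin{equation}
(W+E)(z_0)\le C\Lambda^2/r^2 .
\label{pog}
\end{equation}

{\it Step 3: closing the estimate.} Convexity bounds $\nabla_xK$ on $B_{3/2}$. The integral of $W$ over an $x$-disc in $B_{3/2}$ is the area of the image of that disc under $\nabla_xK$, so it is also bounded. Suppose $B_{2r}(z_0)\subset B_1$, and let $M$ be the supremum of $W$ on this ball. Let $\bar K$ be the average of $K$ over $x$-discs of radius $\delta=\frac12rM^{-1/3}$. At points within distance $\delta$ of $B_r(z_0)$ in the $y$ directions,
\[
|\bar K|\le C,\quad|\Delta_y\bar K|\le C\delta^{-2},\quad|K-\bar K|\le C\delta,\quad|\Delta_y(K-\bar K)|\le CM .
\]
At the centre of a $y$-ball of radius $l$, any function $\zeta$ obeys
\[
|\nabla_y\zeta|\le C\left(l^{-1}\sup|\zeta|+l\sup|\Delta_y\zeta|\right).
\]
Apply this to $\bar K$ with $l=\delta$, and to $K-\bar K$ with $l=\delta^2$. We find that we may take $\Lambda=CM^{1/3}/r$. So (\ref{pog}) gives
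\begin{equation}
(W+E)(z_0)\le CM^{2/3}r^{-4}.
\label{sub}
\end{equation}
Now let $z_0$ maximize $(1-|z|)^{12}W$ on $B_1$, and take $r=(1-|z_0|)/4$. Then $M\le2^{12}W(z_0)$, and (\ref{sub}) yields $r^{12}W(z_0)\le C$. Thus $W$ is bounded on $B_{3/4}$. By (\ref{sub}) again, $h$ and $K_{a\mu}$ are bounded on $B_{1/2}$.

{\it Step 4: higher derivatives.} These bounds and $h\ge{\bf 1}$ make the map $(x,y)\mapsto(\xi,y)$ bi-Lipschitz on $B_{1/2}$. They also confine $\Psi_{\xi\xi}$ to a compact set of positive matrices and bound $\Psi_{\xi\mu}$. Since $F$ is affine in the $yy$ block, its tangent planes at such Hessians form a compact family of uniformly elliptic operators. Their infimum is concave and uniformly elliptic, and it agrees with $F$ on $\partial^2\Psi$.

The right side of (\ref{leg}) is Lipschitz. For a concave, uniformly elliptic equation with Lipschitz right side, the Evans-Krylov-Caffarelli theorem bounds the interior $C^{2,\alpha}$ norm of a bounded solution (\cite{cc}, chapters 6 and 8). This bounds $\Psi$, and hence $K$, in $C^{2,\alpha}$. Schauder estimates for $L\nabla K=-\nabla S$ give the higher derivatives. This proves Lemma 1.

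\medskip
We also need a maximum principle on the whole space.

\medskip
{\bf Lemma 2}: {\it Let ${\cal L}=\Delta_y+a^{ab}\partial_a\partial_b+b^a\partial_a$ have bounded coefficients, with $a\ge0$. Suppose $\zeta$ is bounded and $C^2$, ${\cal L}\zeta\ge0$, and $\limsup_{|y|\to\infty}\sup_x\zeta\le0$. Then $\zeta\le0$.}

\medskip
Indeed, for $0<\delta'\ll\delta$ the function $\zeta+\delta(|y|^2-l^2)-\delta'\sqrt{1+|x|^2}$ is a strict subsolution. It therefore attains its maximum over $|y|\le l$ on the boundary $|y|=l$. Let $\delta',\delta\to0$ and then $l\to\infty$.

\section{(F, Dp) Webs}

We first solve the equation for branes of thickness $\epsilon$, and then let $\epsilon\to0$. Let $\theta_\epsilon$ denote smooth, radial, non-negative bump functions of unit integral and radius $\epsilon/2$. Let $w_\epsilon$ be the convolution of $w$ with $\theta_\epsilon(x)\theta_\epsilon(y)$. Then
\begin{equation}
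-\Delta w_\epsilon=S=\sum_i(f_i*\theta_\epsilon)(x)\,\theta_\epsilon(y-y_i),
\end{equation}
and both $S$ and $w_\epsilon$ are convex in $x$. Since $\nabla f_i$ is bounded, $|\nabla^k\nabla_xw_\epsilon|\le C_{\epsilon,k}\langle y\rangle^{2-d-k}$, where $\langle y\rangle=\sqrt{1+|y|^2}$.

{\bf Centering}: The function $w$ grows with $x$, and it is singular on the entire planes $y=y_i$. Both features can be removed locally. Given $z_0=(x_0,y_0)$, let $\ell_i$ be a linear piece of $f_i$ that equals $f_i$ at $x_0$. Replacing $f_i$ by $f_i-\ell_i$ subtracts $\ell_i(x)G_i$ from $w$, and changes neither $h$ nor (\ref{master}). We call the result $\hat w$, and its smoothing $\hat w_\epsilon$.

We have $0\le f_i-\ell_i\le C|x-x_0|$, and this function vanishes on the face of $\Sigma_i$ containing $x_0$. It follows that
\begin{equation}
|\nabla\hat w|\le C\left(\rho^{2-d}+|x-x_0|\,\rho^{1-d}\right).
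\label{c1}
\end{equation}
It also follows, with $R=R(z_0)$, that $\hat w$ is harmonic on $B_R(z_0)$ and
\begin{equation}
|\nabla\hat w|\le C\int(R+|x'|)^{-d}\,d^2x'\le CR^{2-d}\qquad{\rm on}\ B_{3R/4}(z_0).
\label{c2}
\end{equation}
The constants do not depend on $z_0$. We always apply Lemma 1 after centering in this way, subtracting an affine function, and rescaling by $K\to r^{-2}K(z_0+rz)$.

{\bf Thick branes}: Define the polygon
\begin{equation}
P(y)=\sum_iG_i\,P_i ,
\end{equation}
where the sum is the Minkowski sum.

\medskip
{\bf Lemma 3}: {\it For any webs, any $d\ge3$ and any $\epsilon>0$, Eq.\ (\ref{master}) with $w_\epsilon$ in place of $w$ has a smooth solution $v_\epsilon$. The function $u_\epsilon=w_\epsilon+v_\epsilon$ is convex in $x$, and
\[
\nabla_xu_\epsilon\in P(y),\qquad v_\epsilon=\Gamma*N_\epsilon\ge0,\qquad v_\epsilon\le C_\epsilon\langle y\rangle^{-1/2}.
\]}

Let $X$ be the Banach space with norm
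\[
\sup_z\ \langle y\rangle^{1/2}\,\big\|v(z+{\textstyle\frac12}\langle y\rangle\,\cdot\,)\big\|_{C^{2,\alpha}(B_1)} .
\]
Define $Y$ in the same way, with $C^\alpha$ and the weight $\langle y\rangle^{5/2}$. For $0\le s\le1$ consider
\begin{equation}
\Delta v+\det\partial_x^2u=0,\qquad u=sw_\epsilon+v .
\label{path}
\end{equation}
The left side is a smooth map from $[0,1]\times X$ to $Y$. Let $J$ be the set of $s$ for which there is a solution in $X$ with $h$ uniformly positive. Clearly $0\in J$. By Schauder theory, any such $v$ is smooth with bounded derivatives. We first derive bounds that are uniform on $J$.

Differentiate $\Delta_yK+W=-sS$ twice along an arbitrary direction of the $x$-plane, which we call $x^1$. Since $h$ is a $2\times2$ matrix, the quadratic term is $2\det\partial_1h=2(K_{111}K_{122}-K_{112}^2)$. This can be read as a first order term acting on $\zeta=\partial_1^2u=K_{11}-1$:
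\begin{equation}
L\zeta+2K_{122}\,\partial_1\zeta-2K_{112}\,\partial_2\zeta=-sS_{11}.
\end{equation}
We have $0\le S_{11}\le C_\epsilon\sum_i\theta_\epsilon(y-y_i)$. Lemma 2 therefore gives $0\le\zeta\le C_\epsilon\sum_iG_i*\theta_\epsilon$. Hence
\begin{equation}
{\bf 1}\le h\le C_\epsilon{\bf 1}.
\label{hb}
\end{equation}
Similarly $L\,\partial_1u=-sS_1\ge-\sum_ic_i\,\theta_\epsilon(y-y_i)$, where $c_i\ge0$ is the largest first coordinate of a point of $P_i$. Since $G*\theta_\epsilon\le G$, Lemma 2 gives $\partial_1u\le\sum_ic_iG_i$. The direction was arbitrary, so $\nabla_xu\in P(y)$.

Next, expanding the determinant turns (\ref{path}) into
\begin{equation}
\Delta v+{\textstyle\frac12}\,{\rm cof}\left(\partial_x^2(sw_\epsilon+u)\right)^{ab}\partial_a\partial_bv=-s^2\det\partial_x^2w_\epsilon ,
\label{lin}
\end{equation}
where cof denotes the cofactor matrix. The right side is $O(\langle y\rangle^{-4})$. For $d\ge3$ we have
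\begin{equation}
\Delta_y\langle y\rangle^{-1/2}\le-c\,\langle y\rangle^{-5/2},\qquad c>0 .
\label{barrier}
\end{equation}
So Lemma 2 gives $0\le v\le C_\epsilon\langle y\rangle^{-1/2}$.

We now apply Lemma 1 on unit balls when $|y|$ is bounded, and on source-free balls of radius proportional to $|y|$ when it is large. Its hypotheses hold uniformly by (\ref{c1}) and (\ref{hb}). We obtain $|\nabla^kh|\le C_{\epsilon,k}\langle y\rangle^{-k}$. Schauder estimates for (\ref{lin}) then bound $v$ in $X$, together with its higher derivatives. Passing to locally convergent subsequences shows that $J$ is closed.

The linearization of (\ref{path}) is $L$. The barrier (\ref{barrier}) and Schauder estimates give $\|\zeta\|_X\le C\|L'\zeta\|_Y$ uniformly for $L'$ on the segment joining $\Delta$ to $L$. The operator $\Delta:X\to Y$ is invertible, with inverse $-\Gamma*$, because $G*\langle y\rangle^{-5/2}\le C\langle y\rangle^{-1/2}$. Hence $L$ is invertible too, and $J$ is open by the implicit function theorem. Thus $1\in J$. The formula $v_\epsilon=\Gamma*N_\epsilon$ follows because $N_\epsilon\in Y$. This proves Lemma 3.

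{\bf The area bound}: From now on constants are independent of $\epsilon$. The function $N_\epsilon\ge0$ is the Jacobian of the gradient map of a convex function, and that map takes values in $P(y)$. Therefore
\begin{equation}
\int N_\epsilon(x,y)\,d^2x\le A(y)\equiv{\rm area}\,P(y)=\sum_{i,j}V(P_i,P_j)\,G_iG_j ,
\label{area}
\end{equation}
where $V$ is the mixed area. The hypothesis of Theorem 1 enters at this point. Either $d=3$, so that $G_i^2\propto|y-y_i|^{1-d}$, or all the diagonal coefficients $V(P_i,P_i)={\rm area}\,P_i$ vanish. In both cases
\begin{equation}
A(y)\le C\rho^{1-d},
\label{Ab}
\end{equation}
which is locally integrable.

The average of $\Gamma$ over an $x$-disc of radius $\delta$ is at most
\[
C\min\left(\delta^{-2}|y|^{2-d},\,|y|^{-d}\right)\le C\delta^{-3/2}|y|^{3/2-d}.
\]
Convolving with (\ref{Ab}), we see that the average of $v_\epsilon$ over such a disc is at most $C\delta^{-3/2}\rho^{5/2-d}$. Now $u_\epsilon$ is convex, so its value at the centre does not exceed its average. Also $|\nabla_xw_\epsilon|\le C\rho^{2-d}$. Hence
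\[
v_\epsilon\le C\delta^{-3/2}\rho^{5/2-d}+C\delta\rho^{2-d}.
\]
Choosing $\delta=\rho^{1/5}$ gives
\begin{equation}
0\le v_\epsilon\le C\rho^{11/5-d}.
\label{vb}
\end{equation}

{\bf Localization}: The bound (\ref{vb}) still allows a singularity on the whole plane $y=y_i$. We must show that it is confined to the web. Fix $R_0>0$, take $\epsilon\le R_0/4$, and let $z_0=(x_0,y_i)$ satisfy $R(z_0)\ge R_0$. Let $r\le R_0/4$ be smaller than half the distance between any two planes. Suppose that
\begin{equation}
\int_{|x-x_0|<r}N_\epsilon\,d^2x\le C\rho^{-\beta}\qquad{\rm for}\ |y-y_i|<r .
\label{ind}
\end{equation}
By (\ref{Ab}) this holds with $\beta=d-\frac12$. We claim that if it holds for some $\beta$ with $2<\beta<d$, then it holds for $\beta-1$, with $r/4$ in place of $r$.

Split $v_\epsilon=\Gamma*N_\epsilon$ according to whether the source point lies in the region $|x-x_0|<r$, $|y-y_i|<r$. On the region of half this size, the outer part is at most $C\int A(y)\langle y\rangle^{-d}d^dy<\infty$. The integral over $x$ of the inner part is the convolution of $G$ with the left side of (\ref{ind}), restricted to $|y-y_i|<r$. It is therefore at most $C\rho^{2-\beta}$.

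By (\ref{c2}), the convex function $\hat w_\epsilon-\hat w_\epsilon(z_0)+v_\epsilon$ then has $L^1$ norm at most $C\rho^{2-\beta}$ on the disc of radius $r/2$. By convexity, its values and its gradient obey the same bound on the disc of radius $r/4$. The image of this smaller disc under the gradient also lies in a translate of $P(y)$.

Now $P(y)$ is contained in a strip of width $C/\rho$. For $d=3$ this holds because $G_i\propto1/\rho$. Otherwise it holds because $P_i$ is a segment and the other $G_j$ are bounded near $y_i$. The image therefore has area at most $C\rho^{2-\beta}\cdot\rho^{-1}$, which is the claim.

After $d-2$ steps we reach $\beta=3/2$. The convolution with $G$ is now bounded, and the same argument bounds $v_\epsilon$ near $z_0$. All constants are uniform in $x_0$. Together with (\ref{vb}) this gives
\begin{equation}
v_\epsilon\le C(R_0)\qquad{\rm on}\ R\ge R_0
\label{loc}
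\end{equation}
for all sufficiently small $\epsilon$.

{\bf The limit}: By (\ref{c2}) and (\ref{loc}), Lemma 1 applies with zero source on each ball $B_{R/2}(z_0)$, where $R=R(z_0)\ge R_0$. It bounds all derivatives of $v_\epsilon$ uniformly on $R\ge R_0$, and it gives
\begin{equation}
|\nabla^kh|\le C(k,R_0)\,R^{-k}.
\label{hk}
\end{equation}
A subsequence of $v_\epsilon$ therefore converges smoothly on compact sets disjoint from $\Sigma$. The limit $v$ has $h\ge{\bf 1}$.

No source is gained or lost in the limit. By (\ref{area}) and (\ref{Ab}), the integral of $N_\epsilon$ over $\rho<\delta$ is at most $C\delta$. So $N_\epsilon\to N$ in $L^1_{\rm loc}$. By (\ref{vb}), $v_\epsilon\to v$ in $L^1_{\rm loc}$. Hence (\ref{master}) holds on all of $R^{d+2}$. The bound (\ref{area}) also controls the tails of $\Gamma*N_\epsilon$, so $v=\Gamma*N$.

The integral of $\Delta_xu$ over an $x$-disc equals the flux of $\nabla_xu$ through its boundary, which is at most $C\rho^{2-d}$. Thus $h$ and $W=1+\Delta_xu+N$ are locally integrable, and (\ref{eom}) follows. This proves part (i) of Theorem 1.

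Finally, $\Gamma(\cdot,y)/G(y)$ tends to $\delta^2(x)$ as $y\to0$, so $\nabla_xw/G_i\to\nabla f_i$ in $L^1_{\rm loc}$ as $y\to y_i$. By (\ref{vb}), $v/G_i\to0$ uniformly. This proves part (ii).

\section{Properties of (F, Dp) Webs}

{\bf Asymptotics}: Averaging $v=\Gamma*N$ over a ball and using (\ref{Ab}), we find
\begin{equation}
\frac1{|B_r|}\int_{B_r(z_0)}v\le C\int\frac{N(z')\,d^{d+2}z'}{(r+|z_0-z'|)^d}
\le C\int\frac{A(y')\,d^dy'}{(r+|y_0-y'|)^d}\le Cr^{1-d}.
\label{avg}
\end{equation}
Take $r=R/2$ with $R=R(z_0)\ge1$. On this ball $v$ solves (\ref{lin}), with $s=1$ and $w$ in place of $w_\epsilon$. The coefficients are controlled by (\ref{hk}), and (\ref{c2}) gives $|\nabla^k\partial_x^2w|\le CR^{1-d-k}$. Interior estimates for linear equations then give
\[
|v|+R^2|\partial^2v|\le C\left(R^{1-d}+R^{4-2d}\right)\le CR^{1-d}
\]
at $z_0$.

Next keep $r$ fixed and $y_0$ bounded, and let $|x_0|\to\infty$. The integral of $N$ in (\ref{avg}) tends to zero by dominated convergence. The derivatives of $v$ are uniformly bounded on $R\ge R_0$, so $v$ and $\partial^2v$ tend to zero there. This proves part (iii).

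{\bf Charges and tensions}: Move to infinity along an external leg, keeping a fixed distance from it. By part (iii) only $\partial_x^2w$ survives in $h-{\bf 1}$. It tends to the field of the complete straight branes obtained by extending that leg and those parallel to it. So $h$ tends to (\ref{single}), or to its multi-centre form. Each leg is thus asymptotically a bound state of \cite{lur}, with the charges $(m,n)$ assigned to it and with tension
\begin{equation}
T_p(m,n)=\frac{q}{(2\pi)^7\alpha'^4g^2}=\frac{\sqrt{n^2+g^2m^2}}{g\,(2\pi)^p\alpha'^{(p+1)/2}} .
\end{equation}

{\bf Uniqueness}: Let $v'$ be a second solution as in part (iv), with matrix $h'$. On $\rho>0$ the difference $\zeta=v-v'$ solves the elliptic equation
\[
\Delta_y\zeta+{\textstyle\frac12}\,{\rm cof}(h+h')^{ab}\partial_a\partial_b\zeta=0 .
\]
The function $\delta(1+\sum_iG_i)$ solves it too. For each $\delta>0$ this function exceeds $|\zeta|$ outside a compact subset of $\rho>0$. By the maximum principle it exceeds $|\zeta|$ everywhere. Letting $\delta\to0$ gives $\zeta=0$, which completes the proof of Theorem 1.

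{\bf An exact sum rule}: The inequality (\ref{area}) is in fact saturated. At fixed $y\ne y_i$ the function $v$ is bounded, so $u$ and $w$ have the same slopes at infinity in the $x$-plane. By dominated convergence, the slope of $w$ at infinity in the direction $e$ is $\max_{\xi\in P(y)}e\cdot\xi$. Hence $u-\xi\cdot x$ has a minimum for every $\xi$ in the interior of $P(y)$. So $\nabla_xu$ covers that interior, and
\begin{equation}
\int\det(h-{\bf 1})\,d^2x=A(y).
\label{sum}
\end{equation}
For straight branes in distinct planes, (\ref{charge}) turns this into
\begin{equation}
\int\det(h-{\bf 1})\,d^2x=g\lambda^2\sum_{i<j}|m_in_j-m_jn_i|\,G_i\,G_j .
\end{equation}
The integrated non-linear source is therefore exactly quadratic in the charges, at every separation.

\section{Absence of Localized Junctions for $p\le4$}

The same argument gives (\ref{sum}) for the thick branes of Lemma 3 wherever $\rho>\epsilon$. If a web has a vertex, then $\int N_\epsilon$ over all space is at least a constant times $\int_{\epsilon<|y|<1}G^2\,d^dy$. This grows as $\epsilon^{4-d}$ for $d>4$ and logarithmically for $d=4$. So the kind of divergence found at second order in \cite{gkmt} is present in the exact solutions. We now prove Theorem 2, which makes no reference to a regularization.

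Shrink $U$ and $r_0$ so that $x_0$ is the only vertex in $U$ and no other plane is nearby. Let $a_0>0$ be the area spanned by the slopes of $f_1$ around $x_0$. The Monge-Amp\`ere measure of $f_1$ on $U$, which assigns to a set the area of its subgradient image, is then $a_0\,\delta^2(x-x_0)$. We use the theorem that this measure is weakly continuous under locally uniform convergence of convex functions (\cite{gut}, chapter 1).

Suppose that $y_k\to0$ and $h(\cdot,y_k)/G(y_k)\to\partial_x^2f_1$ as distributions on $U$. The functions $K(\cdot,y_k)/G(y_k)$ are convex, and their Hessians have locally bounded mass. After subtracting suitable affine functions, they therefore converge locally uniformly to $f_1$. Hence, as measures on $U$,
\begin{equation}
\frac{W(\cdot,y_k)}{G(y_k)^2}\to a_0\,\delta^2(x-x_0).
\label{conc}
\end{equation}
We show that this contradicts each of the two conditions.

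{\bf Condition (a)}: After shrinking $U$ and $r_0$ again, $\omega(y)=\int_UW\,d^2x$ is integrable. For a test function $\chi(x)$ on $U$, put
\[
M_{ab}(y)=\int\chi\,h_{ab}\,d^2x,\qquad c_{ab}=\int\chi\,\partial_a\partial_bf_1\,d^2x .
\]
Then (\ref{eom}) gives $-\Delta_yM_{ab}=c_{ab}\,\delta^d(y)+j_{ab}$, where $j_{ab}=\int W\partial_a\partial_b\chi\,d^2x$ is integrable. So $M_{ab}=c_{ab}G+G*j_{ab}$, up to a function harmonic near $y=0$.

The average of $G*|j_{ab}|$ over the sphere $|y|=r$ is
\[
\int\min\left(G(r),G(y')\right)|j_{ab}(y')|\,d^dy' ,
\]
which is $o(G(r))$ by dominated convergence. Thus the average of $|M_{ab}/G-c_{ab}|$ over the shell $r<|y|<2r$ tends to zero as $r\to0$. The average of $\omega/G^2$ over the same shell is at most
\[
Cr^{d-4}\int_{|y|<2r}\omega\,d^dy ,
\]
and this also tends to zero, because $d\ge4$.

We can therefore choose $y_k\to0$ so that $\omega(y_k)/G(y_k)^2\to0$, and so that $M_{ab}(y_k)/G(y_k)\to c_{ab}$ for every $\chi$ in a countable dense family. Since $h>0$, the second property gives convergence for all test functions. Then (\ref{conc}) implies $\liminf\omega(y_k)/G(y_k)^2\ge a_0$, a contradiction.

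{\bf Condition (b)}: Now (\ref{conc}) holds along every sequence $y_k\to0$. Choose $\chi$ with $\partial_1^2\chi(x_0)=1$, and let $\bar M(r)$ be the average of $M_{11}$ over the sphere $|y|=r$. The source-free equation and (\ref{conc}) give
\begin{equation}
-r^{1-d}\frac{d}{dr}\left(r^{d-1}\frac{d\bar M}{dr}\right)=\left(a_0+o(1)\right)G(r)^2 .
\end{equation}
For $d\ge4$ the integral $\int_0r^{d-1}G^2\,dr$ diverges. Hence $r^{d-1}d\bar M/dr\to+\infty$ as $r\to0$, and so $\bar M/G\to-\infty$. But condition (b) requires $\bar M/G\to c_{11}$, which is finite. This proves Theorem 2.

The obstruction is local to the vertex. It is compatible with a convergent multipole expansion far from the branes, such as the one discussed in \cite{lunin}. It shows that no such expansion can be continued to a solution with $h>0$ having the junction as its localized source.

\section{Conclusion}

We have extended the (F, Dp) solutions of \cite{lur} from parallel branes with one charge ratio to finite supersymmetric collections with arbitrary charges. For $1\le p\le5$ we have found the exact condition under which a localized solution exists. Thick webs always have solutions. Webs of zero thickness always have one for $p=5$. For $p\le4$ they have one precisely when there is no vertex. The case $d=3$ of (\ref{eom}) is also the five-brane equation of \cite{fs} with two translational isometries, so Theorem 1 supplies asymptotically flat backgrounds for type IIB five-brane webs as well.

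These results concern classical supergravity within the supersymmetric class (\ref{fields}), and the solutions are obtained as limits rather than in closed form. Theorem 2 does not question the existence of junctions as states of string theory. It also does not cover the holomorphic intersections of \cite{gkmt}, since the complex Monge-Amp\`ere operator lacks the weak continuity used in (\ref{conc}). We have not treated $p\ge6$, where $G$ does not decay at infinity. Nor have we shown that the five-brane solutions approach the $AdS_6$ geometries of \cite{dgu} near a vertex.

\end{document}
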